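\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\HH}{H}
\newcommand\I{\mathcal{I}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\F{\mathbb{F}}
\newcommand\pp{\mathfrak{p}}

\title{A gap theorem for the homology of the Torelli group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that each homology group of the genus $g$ Torelli group is either locally finite under
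$\Sp_{2g}(\Z)$ or contains a free module over $\Z[\Z^g]$ or $\F_p[\Z^g]$, where $\Z^g$ is generated
by the twists about a cut system.  This comes from a sharp analogue of Bernstein's inequality
for arbitrary $\Sp_{2g}(\Z)$-modules.  It follows that finite generation of the homology of the
Torelli group in a range is equivalent to a vanishing theorem for one rank one local system in each
characteristic.  We also reduce it to the connectivity of an explicit complex of curves.
\end{abstract}

\section{Introduction}

Let $\Mod_g$ be the mapping class group of a closed oriented surface $\Sigma_g$ of genus $g \geq 2$,
and set $H = \HH_1(\Sigma_g;\Z)$.  The Torelli group $\I_g$ is the kernel of the surjection
$\Mod_g \rightarrow \Sp_{2g}(\Z)$, so its homology groups are $\Sp_{2g}(\Z)$-modules.  These
modules govern the homology of the level $L$ subgroups of $\Mod_g$, and the first thing one
wants to know is which of them are finitely generated abelian groups.

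Our main theorem says that finite generation cannot fail by a small amount.  Fix a symplectic basis
$a_1,b_1,\ldots,a_g,b_g$ for $H$, write $t_a$ for the transvection along $a \in H$, and set
$$D = \langle t_{a_1},\ldots,t_{a_g} \rangle \cong \Z^g.$$
A module for a group is \emph{locally finite} if it is a union of submodules that are finitely
generated over the coefficient ring.

\begin{theorem}[Gap theorem]
\label{theorem:gap}
For $g \geq 2$ and $k \geq 0$, exactly one of the following holds.
\begin{enumerate}
\item $\HH_k(\I_g;\Z)$ is a locally finite $\Sp_{2g}(\Z)$-module.
\item $\HH_k(\I_g;\Z)$ contains a $D$-submodule isomorphic to $\Z[D]$, or to $\F_p[D]$ for some prime $p$.
\end{enumerate}
The second alternative holds in the least degree in which $\HH_k(\I_g;\Z)$ is not finitely generated.
\end{theorem}

The dichotomy is a property of the symplectic group, and requires no finiteness hypothesis on the module.

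\begin{theorem}[Bernstein inequality for $\Sp_{2g}(\Z)$]
\label{theorem:bernstein}
Let $g \geq 2$ and let $M$ be an $\Sp_{2g}(\Z)$-module that is not locally finite.
\begin{enumerate}
\item If the coefficient ring is a field $F$, then $M$ contains a copy of $F[D]$.
\item If the coefficient ring is $\Z$, then $M$ contains a copy of $\Z[D]$ or of some $\F_p[D]$.
\end{enumerate}
\end{theorem}

\paragraph{Examples.}
Both alternatives of Theorem \ref{theorem:gap} occur, and the rank $g$ in Theorem \ref{theorem:bernstein} is optimal.

\begin{example}[Low genus]
The group $\HH_1(\I_2;\Z)$ is not finitely generated \cite{Mess}, so it satisfies the second alternative.
The group $\HH_2(\I_3;\Z)$ is finitely generated \cite{GaifullinThree}, so it satisfies the first.
\end{example}

\begin{example}[Sharpness]
The permutation module $F[H]$ is not locally finite.  Let $A = \langle a_1,\ldots,a_g\rangle$, and let $U_A$ be the
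subgroup of $\Sp_{2g}(\Z)$ fixing $A$ pointwise.  It is free abelian of rank $g(g+1)/2$ and contains $D$.
For $v \in H$, the map $u \mapsto u(v)-v$ is a homomorphism $U_A \rightarrow A \cong \Z^g$.  Hence a subgroup
$D' < U_A$ of rank greater than $g$ has a nontrivial element fixing $v$, and $F[H]$ is a torsion $F[D']$-module.
\end{example}

\paragraph{A vanishing criterion.}
Let $G_D$ be the preimage of $D$ in $\Mod_g$.  For a field $F$, the fraction field $F(D)$ of $F[D]$ is a rank one
local system for $G_D$.  It is trivial on $\I_g$, and the twists about a cut system representing the $a_i$ act
by independent variables.

\begin{corollary}[Vanishing criterion]
\label{corollary:criterion}
For $g \geq 2$ and $k \geq 0$, the following are equivalent.
\begin{enumerate}
\item $\HH_j(\I_g;\Z)$ is finitely generated for all $j \leq k$.
\item $\HH_j(G_D;F(D)) = 0$ for all $j \leq k$ and all prime fields $F$.
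\end{enumerate}
\end{corollary}

\paragraph{Lagrangian curves.}
The same ideas turn finite generation into a connectivity problem.  Let $A < H$ be a Lagrangian summand, let $x \in A$
be primitive, and let $G_A < \Mod_g$ be the group of mapping classes fixing $A$ pointwise.  Say that a set
$N = -N$ of primitive vectors in $A$ is \emph{thin} if $x \notin N$ and no two distinct elements of $N$ differ by a multiple
of $x$.  Let $X(N)$ be the full subcomplex of the curve complex spanned by the nonseparating curves whose
homology classes lie in $A \setminus N$.

\begin{theorem}[Reduction to Lagrangian curves]
\label{theorem:reduction}
Let $g \geq 2$ and $k \geq 0$.  Assume that for every thin set $N$, the complex $X(N)$ contains a $G_A$-invariant
$(k-1)$-acyclic subcomplex.  Then $\HH_j(\I_g;\Z)$ is finitely generated for $j \leq k$.
\end{theorem}

\paragraph{Motivation and history.}
Putman \cite{PutmanSecond} proved that for $g \geq 5$, finite-index subgroups of $\Mod_g$ containing $\I_g$ have second
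Betti number $1$.  He also explained how the analogous result in every degree would follow if the rational homology of $\I_g$ were
stably finite-dimensional and algebraic.  Johnson \cite{Johnson} had proved this property in degree $1$, and
Minahan--Putman \cite{MinahanPutman} later proved it in degree $2$.  Gaifullin \cite{GaifullinStable} then proved it in all degrees $k \leq g-2$,
and showed that in this range $\HH_k(\I_g;\Z)$ is finitely generated.  On the other hand, $\HH_k(\I_g;\Z)$ is not finitely generated
for $2g-3 \leq k \leq 3g-5$ \cite{BBM, GaifullinInfinite}.

The closest precedent for Theorem \ref{theorem:bernstein} is the criterion behind Gaifullin's results
\cite{GaifullinStable, GaifullinThree}, found independently by Harman.  It says that a finitely generated
$\Z[\Sp_{2g}(\Z)]$-module is a finitely generated abelian group if it is killed by $P(t_x)$ for all $x$, where $P$ is a fixed monic polynomial
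with constant term $\pm 1$.  Theorem \ref{theorem:bernstein} asks for much less.  Each element only needs to satisfy some
relation in $g$ variables whose coefficients have no common factor, and the relation may depend on the element.
This allows one to use complexes whose vertices represent different homology classes.  Every $X(N)$ contains
the complex of curves homologous to $x$, which is $(g-3)$-acyclic by a theorem of Minahan (see \cite{GaifullinMinahan}).  Using only
this subcomplex, Theorem \ref{theorem:reduction} reduces to Gaifullin's argument for $k \leq g-2$.

Corollary \ref{corollary:criterion} resembles the criterion of Dwyer--Fried \cite{DwyerFried} for free abelian covers.  There the
homology must vanish for all but finitely many characters.  Here the generic character suffices.

\paragraph{Proof sketch.}
If $M$ is not locally finite, then by bounded generation some transvection $t_x$ does not act locally finitely.  This step is
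Gaifullin's.  Now $t_x$ is central in a Heisenberg group of rank $2g-1$.  After making $t_x$ a transcendental scalar, we obtain a
nonzero module over a quantum torus.  Such a module cannot be small.  This multiplicative form of Bernstein's inequality goes
back to McConnell--Pettit \cite{McConnellPettit}, and it supplies $g-1$ further independent variables.  The use of the
Heisenberg group is modeled on Howe's theory of rank for unitary representations \cite{Howe}.  Finally, we
use valuations, in the manner of Bieri--Groves \cite{BieriGroves}, together with the Zariski density of $\SL_g(\Z)$, to trade these $g$ variables for $g$ transvections.

\paragraph{Conjectures.}
The statement one would like to prove is the following.  It holds for $g \leq 3$ by \cite{GaifullinStable, GaifullinThree}.

\begin{conjecture}[Sharp finiteness]
\label{conjecture:sharp}
The group $\HH_k(\I_g;\Z)$ is finitely generated for all $k \leq 2g-4$.
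\end{conjecture}

This paper falls short of that goal.  We do not prove Conjecture \ref{conjecture:sharp}, and we do not enlarge the range of
degrees in which finite generation is known.  Our results constrain any counterexample, and show that the conjecture
would follow from a positive answer to the following question.

\begin{question}
Is $X(N)$ a $(2g-5)$-acyclic complex for every thin set $N$?
\end{question}

\paragraph{Outline.}
Preliminaries are in \S\ref{section:preliminaries}, and the Heisenberg argument is in \S\ref{section:heisenberg}.  We prove
Theorem \ref{theorem:bernstein} in \S\ref{section:bernstein} and apply it to $\I_g$ in \S\ref{section:torelli}.  Theorem
\ref{theorem:reduction} is proved in \S\ref{section:reduction}.

\paragraph{Notation and conventions.}
Throughout, $g \geq 2$ and $\Gamma = \Sp_{2g}(\Z)$.  The intersection form is $i(\cdot,\cdot)$, with $i(a_j,b_j)=1$, and
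$t_a(v) = v + i(v,a)a$.  The handedness of the Dehn twist $T_\gamma$ is chosen so that it acts as $t_{[\gamma]}$.
A space is $m$-acyclic if its reduced integral homology vanishes in degrees at most $m$.  An automorphism acts locally finitely if the cyclic group it generates does.

\section{Preliminaries}
\label{section:preliminaries}

\subsection{Unipotent elements}

For $a,b \in H$ with $i(a,b)=0$, set $E(a,b) = t_{a+b}t_a^{-1}t_b^{-1}$, so
$$E(a,b)(v) = v + i(v,a)b + i(v,b)a.$$
If $w,w' \in x^{\perp}$, then $t_x$ commutes with $E(x,w)$, and substitution in this formula gives
\begin{equation}
\label{eqn:heisenberg}
E(x,w)E(x,w') = t_x^{\,i(w',w)} E(x,w+w').
\end{equation}

Let $A$ be a Lagrangian summand of $H$.  The pointwise stabilizer $U_A < \Gamma$ of $A$ is isomorphic to the group of
symmetric tensors in $A \otimes A$.  This isomorphism takes $t_a$ to $a \otimes a$ and $E(a,b)$ to $a \otimes b + b \otimes a$, and the $t_a$ generate $U_A$.
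For primitive $x \in A$, define
$$U_{x,A} = \langle\, t_x,\ E(x,a) \mid a \in A \,\rangle < U_A.$$
If $x,c_2,\ldots,c_g$ is a basis for $A$, then $U_{x,A}$ is free abelian on $t_x, E(x,c_2),\ldots,E(x,c_g)$.
Every basis for a Lagrangian summand extends to a symplectic basis for $H$.  Thus $\Gamma$ acts transitively on such ordered bases, and
hence on pairs $(x,A)$.

\subsection{Locally finite modules}

We need the following form of bounded generation.

\begin{theorem}[{Tavgen \cite{Tavgen}; see \cite[\S 5]{GaifullinStable}}]
\label{theorem:tavgen}
There are $x_1,\ldots,x_r \in H$ with $\Gamma = \langle t_{x_1}\rangle \cdots \langle t_{x_r}\rangle$.
\end{theorem}

\begin{lemma}
\label{lemma:transvection}
Let $M$ be a $\Gamma$-module over a ring $R$ that is either $\Z$ or a field.  If $t_{a_1}$ acts locally finitely, then $M$ is locally finite.
\end{lemma}
\begin{proof}
Every transvection is conjugate to a power of $t_{a_1}$, so it acts locally finitely.  For $m \in M$, Theorem \ref{theorem:tavgen} gives
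$R[\Gamma] m = R[t_{x_1}^{\pm 1}] \cdots R[t_{x_r}^{\pm 1}] m$.  Each factor takes finitely generated $R$-submodules to finitely generated $R$-submodules.
\end{proof}

The groups $\Mod_g$ and $\Gamma$ are of type $FP_\infty$.  It follows that a $\Gamma$-module that is finitely generated over $\Z$ is of type
$FP_\infty$ over $\Z[\Gamma]$.  Indeed, if it is $\Z$-free we can tensor it with a finite type free resolution of $\Z$, and if it is finite we can pass to a finite-index
subgroup that acts trivially.  The general case is an extension of these two.  The next lemma is standard.

\begin{lemma}
\label{lemma:firstbad}
If $\HH_j(\I_g;\Z)$ is a finitely generated abelian group for $j<k$, then $\HH_k(\I_g;\Z)$ is a finitely generated $\Z[\Gamma]$-module.
\end{lemma}
\begin{proof}
Take a finite type free resolution of $\Z$ over $\Z[\Mod_g]$.  Its $\I_g$-coinvariants form a complex $C_\ast$ of finitely generated free $\Z[\Gamma]$-modules
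that computes $\HH_\ast(\I_g;\Z)$.  Its cycles and boundaries fit into exact sequences
$$0 \rightarrow Z_j \rightarrow C_j \rightarrow B_{j-1} \rightarrow 0 \qquad \text{and} \qquad 0 \rightarrow B_j \rightarrow Z_j \rightarrow \HH_j(\I_g;\Z) \rightarrow 0.$$
If two terms of a short exact sequence are of type $FP_\infty$, then so is the third.  By induction $Z_j$ is of type $FP_\infty$ for $j \leq k$, so $Z_k$ is finitely generated.
\end{proof}

\subsection{Twisted homology}

Let $B < \Gamma$ be abelian with preimage $G_B < \Mod_g$, let $F$ be a field, and let $R$ be a localization of $F[B]$.  The homology of $G_B$ with coefficients in $F[B]$ is
$\HH_\ast(\I_g;F)$ by Shapiro's lemma.  Since $R$ is flat over $F[B]$, we get
\begin{equation}
\label{eqn:localize}
\HH_j(G_B;R) \cong \HH_j(\I_g;F) \otimes_{F[B]} R.
\end{equation}
Here $B$ acts on $R$ by multiplication by inverses, so that this identification matches the usual left action on $\HH_j(\I_g;F)$.

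A central element $z$ of a group $P$ acts trivially on $\HH_\ast(P;V)$ for every module $V$.  Hence $\HH_\ast(P;V)=0$ if $z-1$ is invertible on $V$.
See \cite{Brown} for these facts.

\section{The Heisenberg trick}
\label{section:heisenberg}

In this section we show that one non-torsion variable forces $g$ of them.  We start with the quantum torus, including proofs for completeness.

\begin{lemma}
\label{lemma:onepair}
Let $K$ be a field and let $\lambda \in K^{\times}$ have infinite order.  Let $u$ and $v$ be automorphisms of a nonzero $K$-vector space $V$ with
$uv = \lambda vu$.  Then $u$ and $v$ do not both act locally finitely.
\end{lemma}
\begin{proof}
Local finiteness survives extension of scalars, so we may take $K$ algebraically closed.  If $u$ acts locally finitely, then it has an eigenvector $n$, with eigenvalue $\mu \neq 0$.  The vector $v^j n$ is
an eigenvector of $u$ with eigenvalue $\lambda^j \mu$.  These eigenvalues are distinct, so the $v^j n$ are linearly independent.
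\end{proof}

\begin{lemma}
\label{lemma:manypairs}
Let $K$, $\lambda$ and $V$ be as in Lemma \ref{lemma:onepair}.  Let $u_1,v_1,\ldots,u_h,v_h$ be automorphisms of $V$ such that $u_jv_j = \lambda v_ju_j$ and such that
automorphisms with different indices commute.  Then there are choices $w_j \in \{u_j,v_j\}$ with
$$V \otimes_{K[w_1^{\pm 1},\ldots,w_h^{\pm 1}]} K(w_1,\ldots,w_h) \neq 0,$$
where the $w_j$ are treated as independent variables.
\end{lemma}
\begin{proof}
By Lemma \ref{lemma:onepair}, some $w_1 \in \{u_1,v_1\}$ does not act locally finitely.  Thus $V' = V \otimes_{K[w_1^{\pm 1}]} K(w_1)$ is nonzero.
The remaining pairs commute with $w_1$, so they act $K(w_1)$-linearly on $V'$ and satisfy the same relations.  The result follows by induction on $h$, with $K(w_1)$ in place of $K$.
\end{proof}

\begin{proposition}[Heisenberg trick]
\label{proposition:heisenberg}
Let $F$ be a field and let $M$ be an $F[\Gamma]$-module that is not locally finite.  Let $A$ be a Lagrangian summand and let $x \in A$ be primitive.  Then there are an element $m \in M$ and a
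prime ideal $\pp \subset F[U_A]$ such that $\pp$ contains the annihilator of $m$ and $\pp \cap F[U_{x,A}] = 0$.
\end{proposition}
\begin{proof}
Set $t = t_{a_1}$.  By Lemma \ref{lemma:transvection}, the space $V = M \otimes_{F[t^{\pm 1}]} F(t)$ is nonzero.  For $2 \leq j \leq g$, set
$u_j = E(a_1,a_j)$ and $v_j = E(a_1,b_j)$.  These commute with $t$, so they act $F(t)$-linearly on $V$.  By \eqref{eqn:heisenberg}, we have
$u_jv_j = t^{-2}v_ju_j$, and elements with different indices commute.

Lemma \ref{lemma:manypairs} with $\lambda = t^{-2}$ provides choices $c_j \in \{a_j,b_j\}$ such that $M$ is not a torsion module over the group ring of
$\langle t, E(a_1,c_2),\ldots,E(a_1,c_g) \rangle$.  This group is $U_{a_1,A'}$ for the Lagrangian summand $A' = \langle a_1,c_2,\ldots,c_g\rangle$.  Moving $(a_1,A')$ to $(x,A)$ by an element of $\Gamma$, we obtain
$m \in M$ whose annihilator in $F[U_{x,A}]$ is zero.

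The annihilator of $m$ in $F[U_A]$ is therefore disjoint from the multiplicative set $F[U_{x,A}] \setminus \{0\}$.  Take $\pp$ maximal among the ideals that contain it and are disjoint from this set.
\end{proof}

\section{Proof of the Bernstein inequality}
\label{section:bernstein}

\subsection{Field coefficients}

\begin{proof}[Proof of Theorem \ref{theorem:bernstein}, part 1]
Choose $(x,A)$, and let $m$ and $\pp$ be given by Proposition \ref{proposition:heisenberg}.  Let $K$ be the fraction field of $F[U_A]/\pp$, and let $\chi : U_A \rightarrow K^{\times}$ be the natural map.

The field $K$ contains the rational function field $F(U_{x,A})$.  That field has a valuation which is trivial on $F$ and is injective on the group of monomials $U_{x,A} \cong \Z^g$, namely the one taking
the lexicographically least exponent.  Extend it to a valuation $\nu$ of $K$, with value group $\Delta$.  The linear map
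$$\theta = (\nu \circ \chi) \otimes \Q : U_A \otimes \Q \longrightarrow \Delta \otimes \Q$$
then has rank at least $g$.

Consider the set $\Omega$ of tuples $(e_1,\ldots,e_g) \in (A \otimes \Q)^g$ for which the vectors $\theta(e_j \otimes e_j)$ are linearly independent.  It is Zariski open, and it is nonempty since the tensors
$e \otimes e$ span $U_A \otimes \Q$.  It thus contains a basis for $A \otimes \Q$.  Rescaling a vector preserves $\Omega$, so it contains a basis of determinant $1$ with respect to a fixed basis for $A$.  Since $\SL_g(\Z)$ is
Zariski dense in $\SL_g$, the set $\Omega$ contains a basis $(e_1,\ldots,e_g)$ for the lattice $A$.

Distinct monomials in $\chi(t_{e_1}),\ldots,\chi(t_{e_g})$ have distinct valuations, so they are linearly independent over $F$.  Hence $\pp$ meets $F[t_{e_1}^{\pm 1},\ldots,t_{e_g}^{\pm 1}]$ trivially,
and no nonzero element of this ring kills $m$.  If $f \in \Gamma$ takes each $e_j$ to $a_j$, then $f m$ generates a copy of $F[D]$.
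\end{proof}

\subsection{Integer coefficients}

\begin{lemma}
\label{lemma:quasiunipotent}
On a finite-dimensional $\Q[\Gamma]$-module, all eigenvalues of $t_{a_1}$ are roots of unity.
\end{lemma}
\begin{proof}
Let $V$ be the eigenspace over $\overline{\Q}$ for an eigenvalue $\mu$.  It is preserved by $u = E(a_1,a_2)$ and $v = E(a_1,b_2)$, and $uv = \mu^{-2}vu$ on $V$.  Lemma \ref{lemma:onepair} shows that $\mu$ has finite order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:bernstein}, part 2]
Assume that $M$ contains no copy of $\Z[D]$ or $\F_p[D]$.  We show that $M$ is locally finite.  By part 1, the module $M \otimes \Q$ is locally finite, and so is the $p$-torsion submodule $M[p]$ for every prime $p$.

Set $t = t_{a_1}$ and consider $m \in M$.  By Lemma \ref{lemma:quasiunipotent}, there are $n,r \geq 1$ such that $m' = (t^n-1)^r m$ has finite order $d$.  If $d>1$, choose a prime $p$ dividing $d$.  The element $(d/p)m' \in M[p]$ lies in a finite
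submodule, so it is fixed by $t^{n'}$ for some $n' \geq 1$.  The order of $(t^{n'}-1)m'$ then divides $d/p$.  Repeating this, we see that $m$ is killed by a product of polynomials of the form $t^n-1$.  Such a product is monic
with constant term $\pm 1$, so $\Z[t^{\pm 1}]m$ is a finitely generated abelian group.  Lemma \ref{lemma:transvection} completes the proof.
\end{proof}

\section{Proof of the gap theorem and the vanishing criterion}
\label{section:torelli}

\begin{proof}[Proof of Theorem \ref{theorem:gap}]
The alternatives exclude each other, since $\Z[D]$ and $\F_p[D]$ are cyclic $D$-modules that are not finitely generated over $\Z$.  One of them holds by Theorem \ref{theorem:bernstein}.
In the least degree $k$ where $\HH_k(\I_g;\Z)$ is not finitely generated, Lemma \ref{lemma:firstbad} says that it is a finitely generated $\Z[\Gamma]$-module.  It therefore cannot be locally finite.
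\end{proof}

To pass to field coefficients, we need one more observation.

\begin{lemma}
\label{lemma:field}
Let $k$ be the least degree in which $\HH_k(\I_g;\Z)$ is not finitely generated.  Then $\HH_k(\I_g;F)$ is not locally finite for some prime field $F$.
\end{lemma}
\begin{proof}
Set $M = \HH_k(\I_g;\Z)$, and suppose that the conclusion fails.  For each prime field $F$, the module $M \otimes F$ embeds in $\HH_k(\I_g;F)$, so it is locally finite.  By Lemma \ref{lemma:firstbad} it is a finitely generated module, so
it is finite-dimensional.

Let $T$ be the torsion subgroup of $M$.  By Lemma \ref{lemma:quasiunipotent}, the module $M/T \subset M \otimes \Q$ is killed by some $(t_{a_1}^n-1)^r$.  Lemma \ref{lemma:transvection} shows that $M/T$ is locally finite, and hence a finitely
generated free abelian group.  In particular it is a finitely presented $\Z[\Gamma]$-module.  Thus $T$ is a finitely generated $\Z[\Gamma]$-module, and so has finite exponent.  Since $T$ is a direct summand of the abelian group $M$,
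each $T/pT$ embeds in the finite group $M/pM$.  It follows that $T$ is finite, so $M$ is finitely generated, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary:criterion}]
By \eqref{eqn:localize}, the group $\HH_j(G_D;F(D))$ vanishes exactly when $\HH_j(\I_g;F)$ is a torsion $F[D]$-module.  If the first condition holds, then $\HH_j(\I_g;F)$ is finite-dimensional for $j \leq k$, and hence torsion.
If it fails, then Lemma \ref{lemma:field} gives $j \leq k$ and $F$ such that $\HH_j(\I_g;F)$ is not locally finite.  By Theorem \ref{theorem:bernstein}, this module is not torsion.
\end{proof}

\section{Proof of the reduction to Lagrangian curves}
\label{section:reduction}

\begin{proof}[Proof of Theorem \ref{theorem:reduction}]
Suppose that the conclusion fails.  By Lemma \ref{lemma:field}, there are $j \leq k$ and a field $F$ such that $M = \HH_j(\I_g;F)$ is not locally finite.  Let $m \in M$ and $\pp \subset F[U_A]$ be given by Proposition
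\ref{proposition:heisenberg}, and let $R$ be the localization of $F[U_A]$ at $\pp$.  The element $m$ survives in $M \otimes_{F[U_A]} R$.  Since $G_A$ is the preimage of $U_A$, equation \eqref{eqn:localize} gives
\begin{equation}
\label{eqn:nonzero}
\HH_j(G_A;R) \neq 0.
\end{equation}

Let $N$ be the set of primitive $a \in A$ with $t_a - 1 \in \pp$.  We claim that $N$ is thin.  Clearly $N = -N$, and $x \notin N$ since $\pp \cap F[U_{x,A}] = 0$.  Suppose that $a$ and $a+nx$ both lie in $N$, where $n \neq 0$.  The element
$$u = t_{a+nx}\,t_a^{-1} = E(x,a)^n\, t_x^{n^2}$$
lies in $U_{x,A}$ and satisfies $u - 1 \in \pp$, so $u=1$.  Thus $(a+nx) \otimes (a+nx) = a \otimes a$, which forces $a + nx = -a$.  Since $a$ and $x$ are primitive, we get $a = \pm x$.  This contradiction proves the claim.

Let $Y \subset X(N)$ be a $G_A$-invariant $(k-1)$-acyclic subcomplex.  The natural map from equivariant homology
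$$\HH_j^{G_A}(Y;R) \longrightarrow \HH_j(G_A;R)$$
is surjective since $j \leq k$.  Its source is the abutment of a spectral sequence whose $E^1$ page is a sum of groups $\HH_\ast((G_A)_\sigma;R_\sigma)$; see \cite[\S VII.7]{Brown}.  Here $\sigma$ runs over orbit representatives of simplices,
and $R_\sigma$ is $R$ twisted by the orientation character of $\sigma$.

We show that all these groups vanish.  Let $P$ be the normal subgroup of $(G_A)_\sigma$ fixing each vertex of $\sigma$, and choose a vertex $\gamma$ of $\sigma$.  The twist $T_\gamma$ lies in $P$ and is central there.  Since $[\gamma] \in A \setminus N$,
the element $T_\gamma - 1$ acts on $R$ as a unit.  Hence $\HH_\ast(P;R)=0$, and the Hochschild--Serre spectral sequence gives $\HH_\ast((G_A)_\sigma;R_\sigma)=0$.  We conclude that $\HH_j(G_A;R)=0$, contradicting \eqref{eqn:nonzero}.
\end{proof}

\end{document}
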